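\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{A short proof of edge current quantization \\
for continuous magnetic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\TVh}{\hat{{\mathcal T}}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Ind}{\mathop{\rm Ind}\nolimits}
\newcommand{\HS}{{\rm HS}}
\newcommand{\one}{{\bf 1}}
\newcommand{\om}{\omega}
\newcommand{\x}{{\vec x}}
\newcommand{\y}{{\vec y}}
\newcommand{\vxi}{{\vec \xi}}
\newcommand{\bew}{\noindent{\bf Proof:}}
\newcommand{\eb}{\hfill $\Box$\par\vspace{.2cm}}

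\begin{document}

\maketitle

\begin{abstract}
Kellendonk and Schulz-Baldes showed that the edge current of a disordered
Landau Hamiltonian on a half-plane, taken in a gap of the planar operator,
is given by a Fredholm index. A short proof of this theorem is presented
which uses no decay estimate for heat kernels or resolvents. The traceclass
properties are obtained by solving a Sylvester equation with a geometric
series. The potential only has to be bounded and measurable.
\end{abstract}

\section{Introduction}

The edge current of a quantum Hall system was identified with a Fredholm
index first for lattice models \cite{SKR,KRS,EG} and then, by Kellendonk
and Schulz-Baldes \cite{KS}, for continuous Schr\"odinger operators. This
note gives a short proof of the latter result. To state it, let $H$ be the
Landau operator with an ergodic potential on a half-plane, with Dirichlet
conditions on a boundary parallel to the $x_1$-axis. Let $\Delta$ be a
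compact interval in a gap of the corresponding planar operator $H_\infty$,
and let $G$ be a smooth real function which drops from $1$ to $0$ within
$\Delta$. Set $J=\imath[H,X_1]$, $\nabla=\imath[X_1,\,\cdot\,]$ and
$\Uu=\exp(-2\pi\imath\,G(H))$. Theorem~3 of \cite{KS} asserts that
$JG'(H)$ and $\Uu-1$ are traceclass for the averaged trace $\TVh$ per unit
boundary length, and that almost surely
$$
-2\pi\,\TVh(JG'(H))
\;=\;
\imath\,\TVh((\Uu^*-1)\nabla\Uu)
\;=\;
\Ind(\Pi\,\Uu\,\Pi)\;,
$$
for all positions of the boundary. Here $\Pi$ is the projection onto
$x_1>0$. Thus the current carried by the edge states with weight $-G'$ is
an integer multiple of $\frac{1}{2\pi}$.

\vspace{.2cm}

This is Theorem~\ref{theo-main} below. The remaining assertion of
\cite[Thm.~3]{KS}, that the operators lie in a certain algebra of
continuous covariant families, is Proposition~\ref{prop-algebra}. Three
hypotheses of \cite{KS} are not needed: the potential may fail to be
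differentiable, $G$ may fail to be monotone, and $G$ need not be flat where
it equals $\frac12$.

\vspace{.2cm}

Most of the work in \cite{KS} goes into the traceclass property. It is
deduced from Gaussian bounds on complex-time heat kernels and their
derivatives, on the plane and on the half-plane, followed by a comparison
of the two. Prodan \cite{Pro1} extracted an abstract version of the
remaining argument. There, Hilbert-Schmidt bounds with off-diagonal decay
are a hypothesis, which he verified for lattice models by Combes-Thomas
estimates \cite{Pro2}. Other treatments of continuous models, which have
different settings and further aims, rely on decay estimates for resolvents
and functions of $H$ \cite{CG,Taa,BY}, on magnetic perturbation theory
\cite{CMT}, on finite propagation speed and Roe algebras \cite{LT}, or on
pseudodifferential calculus \cite{Bal2}.

\vspace{.2cm}

None of these tools is used here. Let $P$ be the spectral projection of $H$
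on an interval with center $E_0$ inside the gap, and let $\eta(x_2)$ cut
away a strip along the boundary. Then
$$
(H_\infty-E_0)\,\eta P\;-\;\eta P\,(H-E_0)P\;=\;[H,\eta]\,P\;.
$$
The right side lives on a strip. On the left, the spectrum of $(H-E_0)P$
lies in a disc about $0$ and that of $H_\infty-E_0$ lies outside it. Hence
a geometric series solves the equation for $\eta P$, and it converges in the
Hilbert-Schmidt norm per unit length (Section~\ref{sec-traceclass}). After
this, a single commutator with $X_1$ is all that has to be controlled. The
first equality above follows from an integration by parts
(Section~\ref{sec-currents}), which replaces the limiting arguments with
powers or resolvents of $\Uu$ in \cite{KS,Pro1}. The second one amounts to
splitting a first moment into its positive and negative parts
(Section~\ref{sec-winding}).

\vspace{.2cm}

The series solution of Sylvester's equation is classical \cite{BhR}, and
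the resulting bound is that of the $\sin\theta$ theorem of Davis and Kahan
\cite{DK}. Its use for the density of edge states appears to be new. The
other steps adapt known ideas. Hilbert-Schmidt norms of covariant families
are developed in \cite{BES,BGKS}. Section~\ref{sec-currents} is modeled on
arguments for switch functions in \cite{EG,CG,Bal1}. Averaging Fedosov's
formula and moving the boundary by a homotopy are taken from \cite{KS}. The
first moment is a continuous version of Kitaev's flow of a unitary
\cite{Kit}, and much more general index theorems under Sobolev conditions
can be found in \cite{BoR,SBS}. No result of these works is invoked. Apart
from basic operator theory, the proofs only use the essential
self-adjointness of the Landau operator on $C_c^\infty(\RR^2)$, the Sobolev
embedding $W^{2,2}(\RR^2)\subset C_b(\RR^2)$ and, in the last section,
Rellich's compactness theorem.

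\section{Half-plane Hamiltonians}
\label{sec-Ham}

Let $\RR^2$ act continuously on a compact space $\Omega$, and let $\PP$ be
an invariant ergodic probability measure with expectation $\EE$. Given a
bounded measurable $V:\Omega\to\RR$ and $\gamma\in\RR$, set
$$
V_\om(\x)=V(-\x\cdot\om)\;,\quad
D_1=\imath\partial_1-\gamma X_2\;,\quad
D_2=\imath\partial_2\;,\quad
H_L=\tfrac12(D_1^2+D_2^2)\;.
$$
For $s\in\RR\cup\{\infty\}$, let $H_{\om,s}$ be the Friedrichs extension of
$H_L+V_\om$ from $C_c^\infty(\{x_2>-s\})$. Its domain does not depend on
$\om$. The current operator is $J=\imath[H_{\om,s},X_1]=-D_1$.

\vspace{.2cm}

A function $f(H_{\om,s})$ is regarded as an operator on $L^2(\RR^2)$ which
acts as the constant $f(+\infty)$ below the boundary. In particular,
$R_{\om,s}=(H_{\om,s}+\imath)^{-1}$ is extended by $0$. For $\psi$ in the
domain,
\begin{equation}
\label{eq-form}
\|D_1\psi\|^2+\|D_2\psi\|^2
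\;=\;2\,\langle\psi,(H_{\om,s}-V_\om)\psi\rangle\;,
\end{equation}
so $D_jR_{\om,s}$ and $D_jR_{\om,s}^*$ are bounded uniformly in $\om$ and
$s$. The magnetic translations
$(U(\vxi\,)\psi)(\x)=e^{-\imath\gamma\xi_2(x_1-\xi_1)}\psi(\x-\vxi\,)$
commute with $D_1$ and $D_2$, and therefore
\begin{equation}
\label{eq-cov}
U(\vxi\,)\,R_{\om,s}\,U(\vxi\,)^*\;=\;R_{\vxi\cdot\om,\,s-\xi_2}\;.
\end{equation}
Throughout, $c$ denotes constants which do not depend on $\om$.

\begin{lem}
\label{lem-local}
Let $s\in\RR\cup\{\infty\}$.

\noindent {\rm (i)} For $\theta\in C_c^\infty(\RR)$ and a bounded interval
$S$, one has $\|\one_S(X_1)\theta(X_2)R_{\om,s}\|_\HS\leq c$, and likewise
for $R_{\om,s}^*$.

\noindent {\rm (ii)}
$\|R_{\vxi\cdot\om,s}-R_{\om,s}\|\leq c\,|\vxi\,|$.
\end{lem}

\bew\ (i) Let $\psi=R_{\om,s}\varphi$. One has
$$
-\partial_1^2-\partial_2^2\;=\;2H_L+2\gamma X_2D_1+\gamma^2X_2^2\;,
$$
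and $X_2$ is bounded on the support of $\theta$. By (\ref{eq-form}), the
function $\theta\psi$ therefore lies in $W^{1,2}_0$ of the half-plane, and
its Laplacian has $L^2$-norm at most $c\|\varphi\|$. The same bound holds
for its odd extension across the boundary (no extension is needed if
$s=\infty$), which thus lies in $W^{2,2}(\RR^2)\subset C_b(\RR^2)$. Hence
$|(\theta R_{\om,s}\varphi)(\x)|\leq c\|\varphi\|$ for all $\x$ and
$\varphi$. For an orthonormal basis $(e_n)$, this says
$\sum_n|(\theta R_{\om,s}e_n)(\x)|^2\leq c^2$. Now integrate over
$S\times\mbox{supp}(\theta)$. The proof for $R_{\om,s}^*$ is the same.

\vspace{.1cm}

(ii) The difference equals
$R_{\vxi\cdot\om,s}(V_\om-V_{\vxi\cdot\om})R_{\om,s}$. With the bounded
function $W(\x)=\int_0^1dt\,V_\om(\x-t\vxi\,)$, one has
$$
V_\om-V_{\vxi\cdot\om}\;=\;\sum_j\xi_j\,\partial_jW
\;=\;-\imath\sum_j\xi_j\,[D_j,W]
$$
as forms on $C_c^\infty$, and hence on the form domain. Each $D_j$ is
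absorbed by the adjacent resolvent.
\eb

\section{Covariant families and their trace}
\label{sec-cov}

In Sections \ref{sec-cov} to \ref{sec-winding}, a finite $s$ is fixed. Let
$\Mm$ be the $*$-algebra of weakly measurable families $A=(A_\om)$ of
operators on $L^2(\RR^2)$ with
$$
\|A\|_\infty=\mathop{\rm ess\,sup}_\om\|A_\om\|<\infty\;,
\qquad
U(t,0)A_\om U(t,0)^*=A_{(t,0)\cdot\om}\;,\quad t\in\RR\;,
$$
where families that agree almost surely are identified. Only translations
along the boundary occur. So $\Mm$ contains the bounded functions of $X_2$,
as well as those of $H=(H_{\om,s})$ and of $H_\infty=(H_{\om,\infty})$.

\vspace{.2cm}

Call $A\in\Mm$ {\em differentiable} if
$k\mapsto A(k)=e^{\imath kX_1}Ae^{-\imath kX_1}$ is differentiable for
$\|\cdot\|_\infty$ at $k=0$, and hence at every $k$. The derivative at $0$
is $\nabla A=\imath[X_1,A]\in\Mm$. It obeys the Leibniz rule, and a
norm-convergent series may be differentiated term by term if the
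differentiated series converges in norm.

\vspace{.2cm}

Let $\Ll^2$ be the space of all $A\in\Mm$ with
$$
\|A\|_2^2\;=\;\EE\,\|\one_{[0,1]}(X_1)A_\om\|_\HS^2\;<\;\infty\;.
$$
By covariance, such an $A$ has an integral kernel $A_\om(\x,\y)$. If $A$ is
differentiable, the kernel of $\nabla A$ is
$\imath(x_1-y_1)A_\om(\x,\y)$. For a Borel set $S'\subset\RR$, the measure
$$
S\;\mapsto\;\EE\int d\x\,d\y\;\one_S(x_1)\,\one_{S'}(y_1-x_1)\,
|A_\om(\x,\y)|^2
$$
on $\RR$ is locally finite and translation invariant. It is therefore a
multiple $\nu_A(S')$ of the Lebesgue measure. Taking $S=[0,1]$ shows that
$\nu_A$ is a measure of total mass $\|A\|_2^2$. Consequently, for all Borel
functions $\phi\geq0$,
\begin{equation}
\label{eq-transport}
\EE\int d\x\,d\y\;\phi(x_1,y_1)\,|A_\om(\x,\y)|^2
\;=\;\int\nu_A(dt)\int dq\;\phi(q,q+t)\;.
\end{equation}
In particular, for bounded $w\in L^2(\RR)$,
\begin{equation}
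\label{eq-weight}
\EE\,\|w(X_1)A_\om\|_\HS^2\;=\;\|w\|_{L^2}^2\,\|A\|_2^2
\;=\;\EE\,\|A_\om w(X_1)\|_\HS^2\;.
\end{equation}
Hence $\|A^*\|_2=\|A\|_2$. As $\|AB\|_2\leq\|A\|_2\|B\|_\infty$ by
definition, $\Ll^2$ is a two-sided $*$-ideal with
\begin{equation}
\label{eq-ideal}
\|BAB'\|_2\;\leq\;\|B\|_\infty\,\|A\|_2\,\|B'\|_\infty\;.
\end{equation}

Fix a bounded, compactly supported $\chi\geq0$ with $\int\chi=1$, and write
$\chi$ also for $\chi(X_1)$. As in \cite{KS}, a family $A$ is called
{\em $\TVh$-traceclass} if the trace norm of $\chi A_\om$ is integrable,
and then $\TVh(A)=\EE\Tr(\chi A_\om)$. It is easier to calculate with
$$
\tau(A)\;=\;\EE\Tr(\chi^{1/2}A_\om\chi^{1/2})\;,
$$
which is defined on the ideal $\Ll^1\subset\Ll^2$ spanned by the products
of two elements of $\Ll^2$.

\begin{lem}
\label{lem-trace}
{\rm (i)} $\tau$ does not depend on $\chi$, and $\tau(AB)=\tau(BA)$ if
$A,B\in\Ll^2$, or if $A\in\Ll^1$ and $B\in\Mm$. In the latter case
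$\tau(AB)$ is norm-continuous in $B$.

\noindent {\rm (ii)} If $A,B,\nabla A,\nabla B\in\Ll^2$, then
$\tau(A\nabla B)=-\tau(B\nabla A)$.

\noindent {\rm (iii)} If $A,B,\nabla A\in\Ll^2$, then $AB$ is
$\TVh$-traceclass and $\TVh(AB)=\tau(AB)$.
\end{lem}

\bew\ By (\ref{eq-weight}), $\tau(AA^*)=\|A\|_2^2=\tau(A^*A)$. Polarization
gives the independence of $\chi$ and the first case of (i). The second case
follows from
$$
\tau(A_1\,(A_2B))\;=\;\tau(A_2\,(BA_1))\;=\;\tau(BA_1A_2)\;,
\qquad A_1,A_2\in\Ll^2\;,
$$
and this is bounded in modulus by $\|A_1\|_2\|A_2\|_2\|B\|_\infty$. The
trace of a product of two Hilbert-Schmidt operators can be read off their
kernels, so that
\begin{equation}
\label{eq-kernel}
\tau(AB)\;=\;\EE\int d\x\,d\y\;\chi(x_1)\,A_\om(\x,\y)\,B_\om(\y,\x)\;,
\qquad A,B\in\Ll^2\;.
\end{equation}
This shows $\tau(A\nabla B)=-\tau((\nabla A)B)$ and hence (ii). For (iii),
write
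$$
\chi AB\;=\;\big(\chi\,(X_1+\imath)A+\imath\chi\nabla A\big)\,
\big((X_1+\imath)^{-1}B\big)\;.
$$
By (\ref{eq-weight}), both factors have square integrable Hilbert-Schmidt
norm. The first has the kernel $\chi(x_1)A_\om(\x,\y)(y_1+\imath)$, so the
averaged trace of the product is again (\ref{eq-kernel}).
\eb

\section{Traceclass estimate for the edge states}
\label{sec-traceclass}

From now on, $\Delta$ is a compact interval which almost surely does not
meet the spectrum of $H_{\om,\infty}$. The distance from its midpoint $E_0$
to that spectrum is an invariant function of $\om$, so it almost surely
equals a constant $b>\frac12|\Delta|$. Choose $a$ with
$\frac12|\Delta|<a<b$ and set
$$
I\;=\;(E_0-a,E_0+a)\;\supset\;\Delta\;,\qquad P\;=\;\one_I(H)\;.
$$
The gap enters the proof only through the following result.

\begin{prop}
\label{prop-P}
$P\in\Ll^2$.
\end{prop}

\bew\ Because $P=R\,(H+\imath)P$, Lemma~\ref{lem-local}(i) gives
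$\theta(X_2)P\in\Ll^2$ for all $\theta\in C_c^\infty(\RR)$. Let $\eta$ be a
smooth function of $x_2$ which is $0$ for $x_2\leq1-s$ and $1$ for
$x_2\geq2-s$. Then $\eta'P$ and $\eta''P$ lie in $\Ll^2$. So does
$(1-\eta)P$, because functions in the range of $P$ vanish for $x_2<-s$. It
remains to treat $\eta P$.

For $\psi$ in the domain of $H$, one has in the sense of distributions
$$
(H_\infty-E_0)\,\eta\psi\;=\;\eta\,(H-E_0)\psi
+\imath D_2\,\eta'\psi+\tfrac12\,\eta''\psi\;.
$$
The right side is in $L^2(\RR^2)$, so $\eta\psi$ is in the domain of
$H_\infty$. Set $r=(H_\infty-E_0)^{-1}$ and $h=(H-E_0)P$. Taking $\psi$ in
the range of $P$ and applying $r$ yields
$$
\eta P\;=\;r\,(\eta P)\,h+K\;,\qquad
K\;=\;\imath\,(D_2r)^*\,\eta'P+\tfrac12\,r\,\eta''P\;.
$$
Here $K\in\Ll^2$, since $D_2r\in\Mm$ by (\ref{eq-form}). Moreover
$\|r\|_\infty\|h\|_\infty\leq a/b<1$. Iteration therefore gives the
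norm-convergent series $\eta P=\sum_{n\geq0}r^nKh^n$. By (\ref{eq-ideal})
and Fatou's lemma,
$$
\|\eta P\|_2\;\leq\;\sum_{n\geq0}\Big(\frac ab\Big)^n\,\|K\|_2\;<\;\infty\;.
$$
\eb

\section{Edge currents}
\label{sec-currents}

Let $f$ be a bounded complex Borel function which vanishes outside of $I$.
As $P=P^2\in\Ll^1$ and $JP\in\Mm$, both $f(H)$ and $Jf(H)$ lie in $\Ll^1$.
The edge current
$$
j(f)\;=\;\tau(Jf(H))\;=\;\tau(JP\,f(H))
$$
is thus well-defined, and $|j(f)|\leq c\,\sup|f|$ by
Lemma~\ref{lem-trace}(i).

\begin{prop}
\label{prop-current}
Let $f,g\in C_c^\infty(I)$.

\noindent {\rm (i)} $g(H)$ and $Jg(H)$ are differentiable, with derivatives
in $\Ll^2$. Both are $\TVh$-traceclass, and $\TVh$ agrees with $\tau$ on
them.

\noindent {\rm (ii)} $\tau(f(H)\nabla g(H))=-j(fg')$.

\noindent {\rm (iii)} $j(g')=0$.
\end{prop}

\bew\ (i) Conjugation by $e^{\imath kX_1}$ preserves the form domain. It
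turns $J$ into $J-k$ and $H$ into $H-kJ+\frac12k^2$. Hence, for small $k$,
$$
R(k)\;=\;R\,\big(1-kJR+\tfrac12k^2R\big)^{-1}\;,\qquad
(JR)(k)\;=\;(J-k)\,R(k)\;.
$$
So $R$ and $JR$ are differentiable, and $\nabla R=RJR$. Let
$z(E)=\frac{E-\imath}{E+\imath}$. The Cayley transform
$Z=z(H)=1-2\imath R$ is a differentiable unitary with
$\nabla Z=-2\imath RJR$. For $n\in\ZZ$, the Leibniz rule expresses
$\nabla(Z^n)$ as a sum of $|n|$ terms of the form
$\mbox{sign}(n)\,Z^l(\nabla Z)Z^{n-1-l}$. Now $g\circ z^{-1}$ extends to a
smooth function on the unit circle, so its Fourier coefficients satisfy
$\sum_n|ng_n|<\infty$. Therefore $g(H)$ is differentiable, with
\begin{equation}
\label{eq-Fourier}
g(H)\;=\;\sum_{n\in\ZZ}g_n\,Z^n\;,\qquad
\nabla g(H)\;=\;\sum_{n\in\ZZ}g_n\,\nabla(Z^n)\;.
\end{equation}
So is $Jg(H)=JR\,\tilde g(H)$, where $\tilde g(E)=(E+\imath)g(E)$.

Choose $\rho\in C_c^\infty(I)$ equal to $1$ near the support of $g$. If $A$
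is $g(H)$ or $Jg(H)$, then $A=A\,\rho(H)$, and thus
$\nabla A=(\nabla A)\rho(H)+A\nabla\rho(H)\in\Ll^2$. Now apply
Lemma~\ref{lem-trace}(iii) to the product $A\,\rho(H)$.

\vspace{.1cm}

(ii) By cyclicity and $z'(E)=2\imath(E+\imath)^{-2}$,
$$
\tau\big(f(H)\nabla(Z^n)\big)
\;=\;-2\imath\,n\,\tau\big(f(H)Z^{n-1}R\,JR\big)
\;=\;-j\big(f\,(z^n)'\big)\;.
$$
Multiply by $g_n$ and sum over $n$. On the left, use (\ref{eq-Fourier}) and
Lemma~\ref{lem-trace}(i). On the right, $\sum_ng_n(z^n)'$ converges
uniformly to $g'$.

\vspace{.1cm}

(iii) By (ii) and Lemma~\ref{lem-trace}(ii),
$j(g')=j(\rho g')=-j(g\rho')=0$.
\eb

\section{Winding number and index}
\label{sec-winding}

Let $\Pi=\one_{(0,\infty)}(X_1)$ and $\Pi^\perp=1-\Pi$. Compressions by
$\Pi$ act on $L^2(\RR_+\times\RR)$, and
$\Ind(T)=\dim\ker T-\dim\ker T^*$.

\begin{prop}
\label{prop-index}
Let $\Uu\in\Mm$ be a differentiable unitary with
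$\Uu-1,\nabla\Uu\in\Ll^2$. Then, almost surely, $[\Pi,\Uu_\om]$ is
Hilbert-Schmidt and $\Pi\,\Uu_\om\Pi$ is Fredholm. Moreover,
$$
\EE\,\Ind(\Pi\,\Uu_\om\Pi)\;=\;\imath\,\tau((\Uu^*-1)\nabla\Uu)\;.
$$
\end{prop}

\bew\ Set $A=\Uu-1$. The set $\{q\,|\,q<0<q+t\}$ has length
$t_+=\max(t,0)$, and $\{q\,|\,q+t<0<q\}$ has length $t_-=\max(-t,0)$. Hence
(\ref{eq-transport}) gives
$$
\EE\,\|\Pi^\perp\Uu_\om\Pi\|_\HS^2=\int\nu_A(dt)\,t_+\;,\qquad
\EE\,\|\Pi\,\Uu_\om\Pi^\perp\|_\HS^2=\int\nu_A(dt)\,t_-\;.
$$
Both are finite, because
$\int\nu_A(dt)\,(1+t^2)=\|A\|_2^2+\|\nabla A\|_2^2$. This proves the claim
on the commutator. For $T=\Pi\,\Uu_\om\Pi$, unitarity implies
$$
\Pi-T^*T=(\Pi^\perp\Uu_\om\Pi)^*(\Pi^\perp\Uu_\om\Pi)\;,\qquad
\Pi-TT^*=(\Pi\,\Uu_\om\Pi^\perp)(\Pi\,\Uu_\om\Pi^\perp)^*\;.
$$
These operators are almost surely traceclass, so $T$ is Fredholm. The
difference of their traces is $\Ind(T)$, since the nonzero eigenvalues of
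$T^*T$ and $TT^*$ agree with multiplicity. Hence
$\EE\,\Ind(T)=\int\nu_A(dt)\,t$. On the other hand, by (\ref{eq-kernel})
and (\ref{eq-transport}),
$$
\imath\,\tau((\nabla A)A^*)
\;=\;\EE\int d\x\,d\y\;\chi(x_1)\,(y_1-x_1)\,|A_\om(\x,\y)|^2
\;=\;\int\nu_A(dt)\,t\;.
$$
Cyclicity of $\tau$ completes the proof.
\eb

\section{The quantization theorem}
\label{sec-main}

Let $G\in C^\infty(\RR)$ be real, with $G=1$ below $\Delta$ and $G=0$ above
$\Delta$. Set $u=e^{-2\pi\imath G}$ and $\Uu_{\om,s}=u(H_{\om,s})$.

\begin{thm}
\label{theo-main}
Let $V$ be bounded and measurable, and let the compact interval $\Delta$
almost surely lie in a gap of $H_{\om,\infty}$. For every $s\in\RR$, the
family $\Uu$ is differentiable, and $JG'(H)$, $\Uu-1$ and
$(\Uu^*-1)\nabla\Uu$ are $\TVh$-traceclass. There is an integer $N$,
independent of $G$ and $\chi$, such that for $\PP$-almost all $\om$ and all
$s\in\RR$ the operator $\Pi\,\Uu_{\om,s}\Pi$ is Fredholm and
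$$
-2\pi\,\TVh(JG'(H))
\;=\;\imath\,\TVh((\Uu^*-1)\nabla\Uu)
\;=\;\Ind(\Pi\,\Uu_{\om,s}\Pi)\;=\;N\;.
$$
\end{thm}

\bew\ Fix $s$. The functions $G'$, $u-1$ and $\bar u-1$ lie in
$C_c^\infty(I)$. Proposition~\ref{prop-current}(i) and
Lemma~\ref{lem-trace}(iii) therefore give the differentiability and the
traceclass properties, and they allow $\TVh$ to be replaced by $\tau$.
Parts (ii) and (iii) of Proposition~\ref{prop-current} yield
$$
\imath\,\tau((\Uu^*-1)\nabla\Uu)
\;=\;-\imath\,j(\bar uu')+\imath\,j(u')
\;=\;-2\pi\,j(G')\;.
$$
This is the first equality. The common value does not depend on $\chi$. Nor
does it depend on $G$, because two choices differ by an element of
$C_c^\infty(I)$. By Proposition~\ref{prop-index}, it equals
$\EE\,\Ind(\Pi\,\Uu_{\om,s}\Pi)$.

It remains to see that the index is constant. Let $\Omega_0$ be the set of
$\om$ for which $[\Pi,\Uu_{\vxi\cdot\om,0}]$ is Hilbert-Schmidt for
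Lebesgue almost all $\vxi\in\RR^2$. This set is invariant, and it has full
measure by Proposition~\ref{prop-index} and Fubini's theorem. By
Lemma~\ref{lem-local}(ii) and (\ref{eq-Fourier}), the map
$\vxi\mapsto\Uu_{\vxi\cdot\om,0}$ is norm-continuous. For
$\om\in\Omega_0$, the commutator is thus compact for every $\vxi$. So the
operators $\Pi\,\Uu_{\vxi\cdot\om,0}\Pi$ form a continuous Fredholm family,
and their index does not depend on $\vxi$. By ergodicity, it equals one
integer $N$ on an invariant set of full measure. Finally, $U(0,s)$ commutes
with $\Pi$, and by (\ref{eq-cov}) it conjugates $\Uu_{\om,s}$ into
$\Uu_{(0,s)\cdot\om,0}$. On the same set, $\Pi\,\Uu_{\om,s}\Pi$ is
therefore Fredholm of index $N$ for all $s$.
\eb

The introduction of \cite{KS} phrases the result with a cutoff on each side
of the current and with less regularity of $G$. That form, with the sign of
\cite[Thm.~3]{KS} and the normalization $\int w^2=1$, is the case $f=-G'$
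of the following statement.

\begin{cor}
Let $w\in L^2(\RR)$ be real and bounded, and let $f$ be a bounded Borel
function supported by $\Delta$. Then $w(X_1)Jf(H_{\om,s})w(X_1)$ is almost
surely traceclass, and its averaged trace is
$\frac{N}{2\pi}\,\int w^2\,\int f$.
\end{cor}

\bew\ The operator is $(wJP)f(H)(Pw)$, and the outer factors have square
integrable Hilbert-Schmidt norm. So the averaged trace is the integral of
$f$ against a finite complex measure on $I$. By polarization of
(\ref{eq-weight}), it equals $j(f)\int w^2$. According to
Proposition~\ref{prop-current}(iii), the measure has vanishing
distributional derivative, so it is a multiple of the Lebesgue measure. The
choice $f=G'$ determines the multiple.
\eb

\section{Link to the algebra of continuous families}
\label{sec-algebra}

Theorem 3 of \cite{KS} also places $\Uu-1$, $\nabla\Uu$ and $JG'(H)$ in the
algebra ${\mathcal A}$ of bounded, $\RR^2$-covariant and weakly continuous
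families of integral operators over
$\hat\Omega=\Omega\times(\RR\cup\{\infty\})$. This was not needed above.
Continuity in $\om$ presupposes some continuity of the potential in $\om$,
which is tacit in \cite{KS}. It suffices that the family $(V_\om)$ be
weakly continuous itself. This is true if $V\in C(\Omega)$. It can always
be arranged by replacing $\Omega$ with the weak-$*$ closure of $\{V_\om\}$
in $L^\infty(\RR^2)$, and $\PP$ with its image.

\begin{prop}
\label{prop-algebra}
The families $\Uu-1$, $\nabla\Uu$ and $JG'(H)$ over $\hat\Omega$ are
uniformly bounded, are covariant as in {\rm (\ref{eq-cov})}, and have
locally square integrable kernels. If $(V_\om)$ is weakly continuous, they
are strongly continuous and thus lie in ${\mathcal A}$.
\end{prop}

\bew\ The derivation of (\ref{eq-Fourier}) does not use the gap and is
valid at every point of $\hat\Omega$. It exhibits the three families as
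uniform limits of polynomials in $R$, $R^*$ and $JR$, which gives the bound
and the covariance. From $g(H)=R\,\tilde g(H)=\tilde g(H)R$ and
$\nabla R=RJR$, each family has the form $RB$ or $BR$ with $B$ bounded. So
Lemma~\ref{lem-local}(i) provides the kernels.

Strong continuity only has to be checked for $R$, $JR$ and $R^*$, and $R^*$
is treated like $R$. Let $(\om',s')\to(\om,s)$. If $s<\infty$, then
(\ref{eq-cov}) reduces the claim to the case $s'=s$, and $\psi$ will denote
any vector in the domain of $H_{\om,s}$. If $s=\infty$, take
$\psi\in C_c^\infty(\RR^2)$ and $s'$ so large that $\psi$ is supported in
$x_2>-s'$. In both cases the vectors $(H_{\om,s}+\imath)\psi$ are dense in
$L^2(\{x_2>-s\})$, and
$$
\delta\;:=\;(R_{\om',s'}-R_{\om,s})(H_{\om,s}+\imath)\psi
\;=\;R_{\om',s'}(V_\om-V_{\om'})\psi\;.
$$
Let $\Lambda=(H_L+1)^{1/2}$ on the plane. Taking real and imaginary parts
of $\langle\delta,(H_{\om',s'}+\imath)\delta\rangle$ gives
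$$
\|\Lambda\delta\|^2
\;\leq\;c\,|\langle\delta,(V_\om-V_{\om'})\psi\rangle|
\;\leq\;c\,\|\Lambda\delta\|\,\|\Lambda^{-1}(V_\om-V_{\om'})\psi\|\;.
$$
The vectors $(V_\om-V_{\om'})\psi$ tend weakly to $0$ and are dominated by
$c|\psi|$. By Rellich's theorem, $\Lambda^{-1}\one_Q$ is compact for every
ball $Q$. So the last factor tends to $0$, and with it $\delta$ and
$J\delta$.
\eb

\end{document}
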